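\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\ep{\varepsilon}

\begin{document}

\title{CONVERGENCE TO STABLE LAWS \\ IN R\'ENYI DIVERGENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domain of attraction of every non-normal stable law on the line is
described with respect to the R\'enyi divergence of each order
$1<r\le\infty$. For non-extremal laws of index $\alpha$, finiteness of the
divergence implies convergence exactly when $r<1+\alpha$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $X_1,X_2,\dots$ be independent copies of a random variable $X$, and put
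$$
S_n=X_1+\dots+X_n,\qquad Z_n=\frac{S_n}{b_n}-a_n\qquad(a_n\in\R,\ b_n>0).
$$
We assume throughout that $Z_n\Rightarrow Z$, where $Z$ has a non-degenerate
stable law of index $0<\alpha<2$. The density $\psi$ of $Z$ satisfies
\begin{equation}\label{tail}
|x|^{1+\alpha}\,\psi(x)\to c_\pm\quad(x\to\pm\infty),\qquad c_++c_->0,
\end{equation}
and the law is called {\it non-extremal} if $c_+c_->0$. For such limits,
Bobkov, Chistyakov and G\"otze [B-C-G1] proved that the relative entropy
$D(Z_n||Z)$ tends to zero as soon as it is finite for some $n$. Convergence in
Fisher information was treated in [B-C-G2], and entropic rates were obtained in
[T] and [C-C-W-X].

Here we ask how much the entropic distance may be strengthened. If $Z_n$ has a
density $p_n$, its R\'enyi divergences from $Z$ are
$$
D_r(Z_n||Z)=\frac1{r-1}\log\int p_n^r\,\psi^{1-r}\,dx\quad(1<r<\infty),\qquad
D_\infty(Z_n||Z)=\log\,{\rm ess\,sup}\,\frac{p_n}{\psi}.
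$$
They are non-decreasing in $r$ and dominate $D_1=D$, and
$D_2=\log(1+\chi^2)$. For a convex function $\Phi:[0,\infty)\to[0,\infty)$ with
$\Phi(1)=0$, we also put $D_\Phi(Z_n||Z)=\int\Phi(p_n/\psi)\,\psi\,dx$. All these
quantities are set to be $+\infty$ if the law of $Z_n$ is not absolutely
continuous with respect to that of $Z$. Convergence in $D_r$ to the normal law
was characterized in [B-C-G3] for $r<\infty$ and in [B-G] for $r=\infty$. Our
first result gives the exact range of orders to which the theorem of [B-C-G1]
extends.

\begin{theorem}\label{T1}
Let $Z$ be non-extremal, and let $\Phi(t)/t^r$ be non-increasing for large $t$,
with some $1<r<1+\alpha$. Then $D_\Phi(Z_n||Z)\to0$ if and only if
$D_\Phi(Z_n||Z)<\infty$ for some $n$. In particular, this equivalence holds for
$D_r$ with $1\le r<1+\alpha$.

It fails for every $1+\alpha\le r\le\infty$: for a suitable $X$, the
divergences $D_r(Z_n||Z)$ are all finite, but do not tend to zero.
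\end{theorem}

The choice $\Phi(t)=t\log t-t+1$ gives back the non-normal case of [B-C-G1].

To describe convergence for all orders, we need Gnedenko's condition
$$
Z_n\ \text{has a bounded density for some}\ n,\leqno{({\rm G})}
$$
together with a local condition on the tails of $X$. Put $I_x=[x,x+1)$ and
$$
\nu_h(B)=\frac{c_++c_-}{\alpha}\cdot\frac{\P\{X/h\in B\}}{\P\{|X|>h\}},
\qquad h>0.
$$
For $1<r<\infty$, with $k$ running over the integers, the condition is
$$
\lim_{T\to\infty}\,\limsup_{h\to\infty}\ \sum_{|k|\ge T}
|k|^{(1+\alpha)(r-1)}\,\nu_h(I_k)^r=0.\leqno{({\rm H}_r)}
$$
For $r=\infty$ it is required that, for both signs,
$$
\lim_{T\to\infty}\,\limsup_{h\to\infty}\ \sup_{\pm x\ge T}\,
|x|^{1+\alpha}\,\nu_h(I_x)\le c_\pm.\leqno{({\rm H}_\infty)}
$$

\begin{theorem}\label{T2}
Let $Z$ be non-extremal and $1<r\le\infty$. Then $D_r(Z_n||Z)\to0$ if and only
if $({\rm G})$ and $({\rm H}_r)$ hold. For $r<1+\alpha$, the condition
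$({\rm H}_r)$ is always fulfilled.
\end{theorem}

Now let $Z$ be extremal. After an affine change of variable, we may and shall
assume that $c_+=0$ and that, for $u>0$,
\begin{equation}\label{Lam}
\Lambda(u)\equiv\log\E\,e^{uZ}=
\begin{cases}
u^\alpha,&1<\alpha<2,\\ u\log u,&\alpha=1,\\ -u^\alpha,&0<\alpha<1.
\end{cases}
\end{equation}
In the last case $Z<0$. The right tail of $Z$ is so light that the answer
depends on the choice of $(a_n,b_n)$. We first leave this choice free, as in
the classical definition of a domain of attraction. Write $r'=r/(r-1)$, with
$\infty'=1$, and
$$
K(t)=\log\E\,e^{tX},\qquad \Lambda_n(u)=\log\E\,e^{uZ_n}=nK(u/b_n)-a_nu.
$$

\begin{theorem}\label{T3}
Let $Z$ be as in \eqref{Lam} and $1<r\le\infty$. There exist $a_n'\in\R$ and
$b_n'>0$ such that $D_r(S_n/b_n'-a_n'\,||Z)\to0$, if and only if $({\rm G})$
and $({\rm H}_r)$ hold and, in addition,

$a)$ for $0<\alpha<1$, $X$ is bounded from above;

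$b)$ for $1\le\alpha<2$,
$$
\limsup_{n\to\infty}\ \sup_{u\ge2}\,\frac{\Lambda_n(u)}{\Lambda(u)}
\le(r')^{\alpha-1}.
$$
\end{theorem}

Next, we fix the standard normalization, that is, the one which preserves the
law of $Z$:
\begin{equation}\label{std}
b_n=n^{1/\alpha},\qquad a_n=0\ \ (\alpha\ne1),\qquad a_n=-\log n\ \ (\alpha=1).
\end{equation}

\begin{theorem}\label{T4}
Let $Z$ be as in \eqref{Lam}, and let $Z_n\Rightarrow Z$ with the constants
\eqref{std}. For $1<r\le\infty$, we have $D_r(Z_n||Z)\to0$, if and only if
$D_r(Z_n||Z)<\infty$ for some $n$, the condition $({\rm H}_r)$ holds and, in
addition,

$a)$ for $r<\infty$, $K(t)<\Lambda(r't)/r'$ for all $t>0$;

$b)$ for $r=\infty$, $K\le\Lambda$ on $(0,\infty)$, and
$K''(t_k)/\Lambda''(t_k)\to1$ along every sequence $t_k>0$ such that
$\Lambda(t_k)-K(t_k)\to0$.
\end{theorem}

For example, let $1<\alpha<2$ and $X=Z+\xi$, where $\xi$ is independent of $Z$
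and takes the values $\pm1$ with probability $\frac12$. Under \eqref{std},
there is convergence in $D_r$ exactly when
$$
(r')^{\alpha-1}>1+\max_{t>0}\,t^{-\alpha}\log\cosh t,
$$
while another normalization also yields convergence in the case of equality.
For an extremal limit and an arbitrary prescribed normalization,
Corollary \ref{C} below settles all cases except such a boundary one, which we
leave open.

The conditions on $K$ in Theorem \ref{T4} are modelled on the Gaussian ones in
[B-C-G3] and [B-G], and the proof of part $b)$ adapts the Esscher transform
argument of [B-G]. The truncation in Section 3 goes back to Fuk and Nagaev
[F-N]; for its local versions, see [C-D] and [Be]. Non-uniform local limit
theorems with stable limits were proved in [Ba] and [M-U]. Where they apply,
they offer another way to the sufficiency of (G) for $r<1+\alpha$.

\section{{\bf Remarks on R\'enyi Divergence}}

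Below, $C$ and $c$ denote positive constants which do not depend on $n$, and
$n$ is assumed to be large enough. Write $Z_n=Y_1+\dots+Y_n$ with
$Y_j=X_j/b_n-a_n/n$, and put $\lambda_n(B)=n\,\P\{Y_1\in B\}$.

We use the following classical facts, cf. [I-L], Ch.~2, and [F], Ch.~XVII. The
function $\P\{|X|>h\}$ and the sequence $b_n$ vary regularly with indices
$-\alpha$ and $1/\alpha$. Moreover, $n\P\{|X|>b_n\}\to(c_++c_-)/\alpha$,
$a_n=o(n)$, and, for every $0<a<\alpha$,
\begin{equation}\label{class}
\Big|\int_{|y|\le1}y\,d\lambda_n\Big|+\int_{|y|\le1}y^2\,d\lambda_n\le C,\qquad
\lambda_n\{|y|>z\}\le C_a\,z^{-a}\quad(z\ge1).
\end{equation}
The last bound also holds for $\nu_h$ with large $h$. If $h/b_n\to L\in(0,\infty)$,
then
\begin{equation}\label{scale}
\lambda_n\Big(\frac h{b_n}\,B-\frac{a_n}n\Big)=(L^{-\alpha}+o(1))\,\nu_h(B),
\end{equation}
where the factor does not depend on the set $B$.

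Under (G), the densities $p_n$ are continuous and converge uniformly to $\psi$,
by Gnedenko's theorem ([I-L], Ch.~4). Hence the density $q_n$ of
$Y_1+\dots+Y_{n-1}$ converges uniformly to $\psi$ as well, and for every
$\ep>0$,
\begin{equation}\label{block}
Y_1+\dots+Y_m\ \text{has a density bounded by}\ C_\ep\qquad(\ep n\le m\le n).
\end{equation}

For a fixed $r$, let us call a decreasing family of sets $B_T$
{\it negligible}, if
$$
\lim_{T\to\infty}\limsup_{n\to\infty}\int_{B_T}p_n^r\,\psi^{1-r}\,dx=0\ \ (r<\infty),
\qquad
\lim_{T\to\infty}\limsup_{n\to\infty}\ \underset{B_T}{\rm ess\,sup}\,
\frac{p_n}\psi\le1\ \ (r=\infty).
$$
Where $\psi=0$, these expressions are understood as $0$ if $p_n=0$ and as
$+\infty$ otherwise.

\begin{lemma}\label{red}
Let $1<r\le\infty$. If $D_r(Z_n||Z)<\infty$ for some $n$, then $({\rm G})$
holds. Assume $({\rm G})$, and let the complements of $B_T$ be compact
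intervals increasing to $\{\psi>0\}$. Then $D_r(Z_n||Z)\to0$ if and only if the
family $B_T$ is negligible.
\end{lemma}

\begin{proof}
Since $\psi$ is bounded, finiteness of $D_r$ gives $p_n\in L^1\cap L^r$. By
Young's inequality, some convolution power of $p_n$ is bounded. The second
assertion holds because $p_n/\psi\to1$ uniformly outside each $B_T$.
\end{proof}

\section{{\bf Non-Uniform Bounds for Convolutions}}

\begin{lemma}\label{FN}
Let $W=Y_1+\dots+Y_m$, $m\le n$. For all $x>0$ and $z\ge1$,
$$
\P\Big\{|W|\ge x,\ \max_{j\le m}|Y_j|\le z\Big\}\le C\,z^{-\alpha x/(4z)}.
$$
Moreover, $\E\,|W|^a\le C_a$ for every $0<a<\alpha$.
\end{lemma}

\begin{proof}
Put $\tau=\frac{\alpha\log z}{4z}\le1$. We use
$e^{\pm\tau y}\le1\pm\tau y+y^2$ for $|y|\le1$, and
$e^{\pm\tau y}\le1+\tau e^{\tau z}z^{1-\alpha/2}|y|^{\alpha/2}$ for
$1<|y|\le z$. Here
$\tau e^{\tau z}z^{1-\alpha/2}=\frac\alpha4\,z^{-\alpha/4}\log z$ is bounded.
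Hence, by \eqref{class}, $\E\,e^{\pm\tau Y_1}1_{\{|Y_1|\le z\}}\le1+C/n$, and
the first claim follows from Markov's inequality. With $z=x/4\ge1$, it gives
$\P\{|W|\ge x\}\le\lambda_n\{|y|>z\}+Cz^{-\alpha}$, which yields the second
one.
\end{proof}

\begin{lemma}\label{amal}
Let $a>0$ and $N>3+1/a$. If $0\le f_i\le M$ and $\int(1+|x|)^af_i\,dx\le M$ for
$i=1,\dots,N$, then $f=f_1*\dots*f_N$ satisfies
$$
\sum_k\,(1+|k|)^a\,\sup_{I_k}f\le C(a,N,M).
$$
\end{lemma}

\begin{proof}
Split the convolution integral according to the index $i$ of the variable $w_i$
which is smallest in absolute value, and to the least $R\in\{1,2,4,\dots\}$ with
$|w_i|\le R$. This gives
$$
f\le M\sum_{i,R}1_{[-R,R]}*\mu_{i,R},
$$
where $\mu_{i,R}$ is the convolution of the measures
$f_l(w)1_{\{|w|>R/2\}}\,dw$, $l\ne i$, with no truncation for $R=1$. Each of
these $N-1$ measures has mass at most $CR^{-a}$. Since
$(1+|\sum w_l|)^a\le N^a\sum(1+|w_l|)^a$, we get
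$\int(1+|y|)^a\,d\mu_{i,R}\le CR^{-a(N-2)}$. Finally, for any measure $\mu$,
$$
\sum_k(1+|k|)^a\sup_{I_k}\big(1_{[-R,R]}*\mu\big)\le
CR^{1+a}\int(1+|y|)^a\,d\mu.
$$
The series over $R$ converges, because $a(N-2)>1+a$.
\end{proof}

\begin{lemma}\label{jump}
Assume $({\rm G})$ and put $\eta=\alpha/64$. For almost all $|x|\ge1/\eta$,
\begin{equation}\label{one}
p_n(x)\le\frac C{x^4}+\int_{|y|>\eta|x|}q_n(x-y)\,\lambda_n(dy).
\end{equation}
In addition, the numbers $m_n(i)=\sup_{|z-i|\le1}q_n(z)$ satisfy
\begin{equation}\label{sum}
\sum_i\,(1+|i|)^{\alpha/2}\,m_n(i)\le C.
\end{equation}
\end{lemma}

\begin{proof}
For an integer $z\ge1$, the part of $p_n$ carried by the event
$\{\max|Y_j|>z\}$ does not exceed $\int_{|y|>z}q_n(x-y)\,\lambda_n(dy)$. On the
complementary event, divide the summands into two nearly equal groups. If
$Z_n=x$, the sum over one of them is at least $|x|/2$ in absolute value. Apply
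Lemma \ref{FN} to this group and \eqref{block} to the other one. The
corresponding part of $p_n(x)$ is then at most $Cz^{-\alpha|x|/(8z)}$. The choice
$z=\lceil\eta|x|\rceil\le2\eta|x|$ gives \eqref{one}.

For \eqref{sum}, divide $Y_1,\dots,Y_{n-1}$ into $N$ nearly equal groups and
apply Lemma \ref{amal} with $a=\alpha/2$. Its hypotheses follow from
\eqref{block} and Lemma \ref{FN}.
\end{proof}

\section{{\bf Heavy Tails}}

In this section $Z$ may be extremal or not, and $1<r\le\infty$. Put
$\gamma=(1+\alpha)/r'$, so that $\gamma r=(1+\alpha)(r-1)$ for finite $r$.

\begin{proposition}\label{nec}
If $D_r(Z_n||Z)\to0$, then $({\rm H}_r)$ holds.
\end{proposition}

\begin{proof}
Given $0<\ep<1$, choose $R$ so that, with probability at least $1-\ep$, all the
variables $Y_1,\dots,Y_{n-1}$ and their sum lie in $[-R,R]$. Let $J$ be an
interval disjoint from $[-R,R]$. The $n$ events on which $Y_j\in J$, while the
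other summands and their sum lie in $[-R,R]$, are disjoint. Hence
\begin{equation}\label{low}
(1-\ep)\,\lambda_n(J)\le\P\{Z_n\in J+[-R,R]\}.
\end{equation}

Let $r<\infty$. Choose $n=n(h)$ with $h/b_n\to1$, and put
$J_k=\frac h{b_n}I_k-\frac{a_n}n+[-R,R]$. By \eqref{scale}, \eqref{low} and
H\"older's inequality, $\nu_h(I_k)^r\le C\int_{J_k}p_n^r\,dx$ for large $|k|$.
The intervals $J_k$ have bounded overlap, and $\psi\le C|k|^{-1-\alpha}$ on
$J_k$. So, for large $T$,
$$
\sum_{|k|\ge T}|k|^{\gamma r}\,\nu_h(I_k)^r\le C\int_{|x|>T/2}p_n^r\,\psi^{1-r}\,dx,
$$
and Lemma \ref{red} gives $({\rm H}_r)$.

Let $r=\infty$. Fix $L>1$, choose $n=n(h)$ with $h/b_n\to L$, and take
$J=\frac h{b_n}I_x-\frac{a_n}n$. Since $p_n\le(1+o(1))\psi$, the relations
\eqref{tail}, \eqref{scale} and \eqref{low} show that
$$
(1-\ep)\,L^{-\alpha}\,\nu_h(I_x)\le(1+o(1))\,(L+2R)\,(c_\pm+\ep)\,(L|x|)^{-1-\alpha}
$$
as $h\to\infty$, uniformly in $\pm x\ge T$, once $T$ is large. It remains to
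let $L\to\infty$ and then $\ep\to0$.
\end{proof}

\begin{proposition}\label{suf}
Assume $({\rm G})$ and $({\rm H}_r)$. If $c_\pm>0$, the family $\{\pm x>T\}$ is
negligible.
\end{proposition}

\begin{proof}
Let $r<\infty$. Since $\gamma<3$, the bound \eqref{one} gives, for $|k|\ge T$
and large $T$,
$$
|k|^\gamma\,\sup_{I_k}p_n\le\frac C{|k|}+
C\sum_{|j|\ge\eta T/2}|j|^\gamma\,\lambda_n(I_j)\,m_n(k-j).
$$
By \eqref{sum} and Young's inequality for sequences,
$$
\int_{|x|>T}|x|^{\gamma r}\,p_n^r\,dx\le CT^{1-r}+
C\sum_{|j|\ge\eta T/2}|j|^{\gamma r}\,\lambda_n(I_j)^r.
$$
By \eqref{scale}, $\lambda_n(I_j)\le C\,\nu_{b_n}(I_{j-1}\cup I_j\cup I_{j+1})$.
Thus the claim follows from $({\rm H}_r)$ and \eqref{tail}.

Let $r=\infty$. Apply $({\rm H}_\infty)$ and \eqref{scale} with $h=\delta b_n$.
We find that, for any $\ep,\delta>0$, there is $T$ such that for large $n$ and
both signs
\begin{equation}\label{fine}
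\lambda_n([y,y+\delta))\le(c_\pm+\ep)\,\delta\,|y|^{-1-\alpha}\qquad(\pm y\ge T).
\end{equation}
Fix a large $R$. By \eqref{fine} with $\delta=1$ and by \eqref{sum}, the region
$|x-y|>R$ contributes at most $CR^{-\alpha/2}|x|^{-1-\alpha}$ to the integral in
\eqref{one}, provided that $|x|$ is large. Cutting the region $|x-y|\le R$ into
intervals of length $\delta$, we bound its contribution by
$$
(c_\pm+\ep)\,(|x|-R-\delta)^{-1-\alpha}\,\Sigma_n,
$$
where $\Sigma_n$ is an upper Riemann sum of $q_n$ over $[-R,R]$ with mesh
$\delta$. Since $q_n\to\psi$ uniformly, $\limsup_n\Sigma_n\le1+\ep$ for small
$\delta$. As $\ep$ and $R$ are arbitrary, \eqref{tail} completes the proof.
\end{proof}

\section{{\bf Light Tails}}

Let $Z$ be as in \eqref{Lam}. Then $\Lambda''(v)=cv^{\alpha-2}$ and
$v\Lambda'(v)-\Lambda(v)=c_\alpha v^\alpha$ with some $c,c_\alpha>0$. As
$v\to\infty$, the point $\Lambda'(v)$ increases to the right end of the support
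of $Z$, and
\begin{equation}\label{saddle}
\psi(\Lambda'(v))\sim\big(2\pi\Lambda''(v)\big)^{-1/2}\,e^{-c_\alpha v^\alpha}
\end{equation}
(cf. [Z], Section 2.5). By the {\it right tail} we mean the family
$\{x>\Lambda'(T)\}$. Note also that, for $s>0$,
$$
\frac1s\,\Lambda(su)-\Lambda(u)=\kappa(s)\,u^\alpha,\qquad
\kappa(s)=\frac1s\,\Lambda(s)-\Lambda(1),
$$
where $\kappa$ is continuous and strictly increasing, with $\kappa(1)=0$. By
H\"older's inequality,
\begin{equation}\label{hold}
\Lambda_n(u)\le\frac1{r'}\,\big(\Lambda(r'u)+D_r(Z_n||Z)\big),\qquad
u>0,\ \ 1<r\le\infty.
\end{equation}
In the other direction we have the following bound.

\begin{lemma}\label{light}
Assume $({\rm G})$. For every $0<\ep<1$, there is $C$ such that
\begin{equation}\label{cher}
p_n(x)\le C\exp\{-(1-\ep)(ux-\Lambda_n(u))\},\qquad x\in\R,\ \ u>0.
\end{equation}
Consequently, if $0<s<r'$, there are $C$ and $\theta>1/r'$ such that
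$p_n(x)\le C\psi(x)^\theta$ at every point $x=\Lambda'(v)$, $v\ge1$, for which
$\Lambda_n(v/s)\le\Lambda(v)/s$.
\end{lemma}

\begin{proof}
As $p_n\le C$, we may assume that $ux\ge\Lambda_n(u)$. Divide the summands into
a fixed number of nearly equal groups, of sizes $m_i\le\ep n$ and with sums
$W_i$. If $Z_n=x$, then $W_i\le m_ix/n$ for some $i$. Hence, by \eqref{block}
and Markov's inequality,
$$
p_n(x)\le C\sum_i\P\Big\{Z_n-W_i\ge\Big(1-\frac{m_i}n\Big)x\Big\}
\le C\sum_i e^{-(1-m_i/n)(ux-\Lambda_n(u))}.
$$
This proves \eqref{cher} almost everywhere, and then everywhere by continuity.
For $x=\Lambda'(v)$ and $u=v/s$ as in the statement, we have
$ux-\Lambda_n(u)\ge c_\alpha v^\alpha/s$, while
$e^{-c_\alpha v^\alpha}\le C\psi(x)$ by \eqref{saddle}. Take $\theta=(1-\ep)/s$
with small $\ep$.
\end{proof}

At the points covered by the lemma,
$p_n^r\psi^{1-r}\le C\psi^{r\theta-r+1}$ for $r<\infty$, and
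$p_n/\psi\le C\psi^{\theta-1}$ for $r=\infty$. Both exponents are positive, so
by \eqref{saddle} {\it the part of the right tail formed by these points is
negligible}.

\begin{corollary}\label{C}
Let $1<r\le\infty$ and
$$
\Delta=\limsup_{n\to\infty}\,\sup_{u\ge1}\,
\frac{\Lambda_n(u)-\Lambda(u)}{u^\alpha}.
$$
For $D_r(Z_n||Z)\to0$, the conditions $({\rm G})$, $({\rm H}_r)$ and
$\Delta\le\kappa(r')$ are necessary. The conditions $({\rm G})$,
$({\rm H}_r)$ and $\Delta<\kappa(r')$ are sufficient.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{red}, Proposition \ref{nec} and \eqref{hold}.
Conversely, choose $s<r'$ with $\kappa(s)>\Delta$. Then
$\Lambda_n(u)\le\Lambda(su)/s$ for all $u\ge1$, which for $\alpha<1$ implies
$Z_n\le0$. So the right tail is negligible by Lemma \ref{light}, and the left
one by Proposition \ref{suf}.
\end{proof}

Since $\Delta\ge0$ by Fatou's lemma, the sufficient condition is of use for
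finite $r$ only.

\section{{\bf Proofs of Theorems 1.1 and 1.2}}

\begin{proof}[Proof of Theorem \ref{T2}]
The criterion follows from Lemma \ref{red} and Propositions \ref{nec} and
\ref{suf}. If $r<1+\alpha$, then $\gamma=(1+\alpha)/r'<\alpha$. Taking
$\gamma<a<\alpha$, we get for large $h$
$$
\sum_{2^i\le|k|<2^{i+1}}|k|^{\gamma r}\,\nu_h(I_k)^r\le
C\Big(2^{i\gamma}\,\nu_h\{|y|\ge2^i-1\}\Big)^r\le C\,2^{-i(a-\gamma)r},
\qquad i\ge1.
$$
Summation over $i$ gives $({\rm H}_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\Psi(t)=t+\Phi(t)1_{\{t\ge1\}}=t\,\omega(t)$. The function $\Psi$ is convex,
$\omega\ge1$ is non-decreasing, and
\begin{equation}\label{doub}
\omega(st)\le Cs^{r-1}\omega(t)\qquad(s\ge1,\ t\ge0).
\end{equation}
Let $D_\Phi(Z_{n_0}||Z)<\infty$, and let $p$ be the density of $S_{n_0}$. Since
$\psi$ is comparable with $(1+|x|)^{-1-\alpha}$, \eqref{doub} gives
$\int p\,\omega(p/\psi)\,dx<\infty$. By Prokhorov's theorem ([I-L], Ch.~4),
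$p_n\to\psi$ in $L^1$. So it suffices to show that $\Psi(p_n/\psi)$ is uniformly
integrable, for large $n$, with respect to $\psi\,dx$.

Fix $r<r_1<1+\alpha$, put $a=(1+\alpha)/r_1'<\alpha$, and take $N>3+1/a$. Choose
a Borel set $H$ on which $p$ is bounded and such that
$\frac12<\int_Hp\,dx<1$. Divide the $n$ indices into $N$ nearly equal groups, and
in each group mark as many disjoint blocks of $n_0$ indices as possible. A group
is called good if, for at least two of its blocks, the sum of the $X_j$ over the
block lies in $H$. Let $E_n$ be the event that some group is not good. Write
$p_n=\widetilde p_n+p_{n0}$, where $p_{n0}$ is the part carried by $E_n$. Then
$$
\Psi(p_n/\psi)\le\Psi(2\widetilde p_n/\psi)+\Psi(2p_{n0}/\psi).
$$

We apply Proposition 5.1 of [B-C-G1] to the block sums. It shows that the density
of the sum of $m$ such variables, restricted to the event that at least two of
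them lie in $H$, is at most $C/b_m$. Hence $\widetilde p_n$ is a convolution of
$N$ functions which are bounded uniformly in $n$. Their moments of order $a$ are
bounded by Lemma \ref{FN}. Lemma \ref{amal} therefore gives
$$
\int\widetilde p_n^{\,r_1}\,\psi^{1-r_1}\,dx\le
C\sum_k\Big((1+|k|)^a\sup_{I_k}\widetilde p_n\Big)^{r_1}\le C.
$$
As $\Psi(t)\le C(1+t^r)$, the functions $\Psi(2\widetilde p_n/\psi)$ are
uniformly integrable.

To treat $p_{n0}$, put $V_j=X_j+\dots+X_{j+n_0-1}$, $1\le j\le n$, with indices
taken modulo $n$. Since $\sum V_j=n_0S_n$, we have $|S_n|\le n|V_j|$ for some
$j$. Define $E_{nj}\supset E_n$ in the same way as $E_n$, but ignoring the marked
blocks which have an index in common with $V_j$. Then
$\P(E_{nj})\le Ce^{-cn}$, and the pair $(1_{E_{nj}},S_n-V_j)$ is independent of
$V_j$. Consequently,
$$
p_{n0}(x)\le\sum_{j=1}^n\E\,1_{E_{nj}}\,k(x,S_n-V_j),
$$
where
$$
k(x,y)=b_n\,p(v)\,1_{\{b_n|x+a_n|\le n|v|\}},\qquad v=b_n(x+a_n)-y.
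$$
If $k(x,y)>0$, then $|x|\le|a_n|+n|v|/b_n$, so that $\psi(v)\le n^C\psi(x)$. By
\eqref{doub}, uniformly in $y$,
$$
\int\Psi\Big(\frac{2n\,k(x,y)}{\psi(x)}\Big)\,\psi(x)\,dx\le
n^C\int p\,\omega(p/\psi)\,dv.
$$
By Jensen's inequality and $\Psi(0)=0$, it follows that
$\int\Psi(2p_{n0}/\psi)\,\psi\,dx\le n^Ce^{-cn}\to0$. This proves the first
assertion. For $D_r$ with $1<r<1+\alpha$, take $\Phi(t)=t^r-1-r(t-1)$, and use a
slightly larger exponent in the hypothesis.

We turn to the counterexamples. Put $h_i=2^{i^5}$ and
$m_{il}=i^{-1}(2^lh_i)^{-\alpha}$ for $i\ge i_0$ and $i^4<l\le2i^4$, where $i_0$
is so large that $\theta=\sum m_{il}<1$. Let $X$ have the density
$$
p=(1-\theta)\,\psi+\sum_{i,l}\frac{m_{il}}{h_i}\,1_{[2^lh_i,\,(2^l+1)h_i)}.
$$
The numbers $2^lh_i$ are distinct powers of $2$, so the sum puts mass
$o(x^{-\alpha})$ on $(x,\infty)$. Thus $X$ belongs to the domain of attraction
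of $Z$. For every finite $r>1$,
$$
\int p^r\psi^{1-r}\,dx\le
C+C\sum_{i,l}i^{-r}\,h_i^{-\alpha}\,2^{l(r-1-\alpha)}<\infty.
$$
The divergence $D_r$ is additive on product measures and does not increase under
summation of the coordinates. Also, the density of any non-degenerate affine
image of $Z$ is comparable with $\psi$. Hence $D_r(Z_n||Z)<\infty$ for all $n$.
On the other hand, $\nu_{h_i}(I_{2^l})\ge c\,i^{-1}2^{-l\alpha}$. For
$r=1+\alpha$, $h=h_i$ and large $i$, the sum in $({\rm H}_r)$ is therefore at
least $c\,i^{3-\alpha}$. By Theorem \ref{T2}, there is no convergence in
$D_{1+\alpha}$, and hence none for any larger order.

For $r=\infty$, take $p(x)=c\,(2+\sin\sqrt{|x|})\,\psi(x)$. Then
$\P\{\pm X>x\}\sim2c\,\P\{\pm Z>x\}$, and all $D_\infty(Z_n||Z)$ are finite for
the same reason. But the limit in $({\rm H}_\infty)$ equals $\frac32c_\pm$.
\end{proof}

\section{{\bf Proof of Theorem 1.3}}

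{\bf Necessity.} Let $Z_n'=S_n/b_n'-a_n'$ converge to $Z$ in $D_r$. The
conditions (G) and $({\rm H}_r)$ do not involve the normalization, so they follow
from Lemma \ref{red} and Proposition \ref{nec}. If $\alpha<1$, then $Z_n'\le0$
for large $n$, which gives $a)$.

Let $\alpha\ge1$. By the convergence of types, $Z_n=\tau_nZ_n'+\beta_n$ with
$\tau_n\to1$ and $\beta_n\to0$. By \eqref{hold}, uniformly in $u>0$,
$$
\Lambda_n(u)\le\frac1{r'}\,\Lambda(r'\tau_nu)+\beta_nu+o(1).
$$
In particular, $Z_n$ have bounded exponential moments of every positive order,
so $\Lambda_n\to\Lambda$ uniformly on each interval $[2,U]$. The same inequality
gives
$$
\lim_{U\to\infty}\,\limsup_{n\to\infty}\,\sup_{u\ge U}\,
\frac{\Lambda_n(u)}{\Lambda(u)}\le(r')^{\alpha-1}.
$$
Together, these two facts yield $b)$.

\medskip
{\bf Sufficiency.} For $0<\ep<\frac12$, put $Z_n^\ep=(1-\ep)Z_n$ if $\alpha\ge1$,
and $Z_n^\ep=Z_n-\ep$ if $\alpha<1$. Define $Z^\ep$ in the same way, and denote
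its density by $\psi_\ep$. Then
$$
d(\ep)\equiv D_\infty(Z^\ep||Z)\to0\qquad(\ep\to0).
$$
Indeed, $\psi$ is unimodal [Y], so $\psi_\ep\le\psi/(1-\ep)$ on a fixed
neighbourhood of the right end of the support. On the rest of the support,
$\psi_\ep/\psi\to1$ uniformly, by \eqref{tail} and continuity.

Fix $\ep$. We claim that the right tail is negligible for $Z_n^\ep$ with respect
to $\psi$. If $\alpha<1$, then $Z$ is strictly stable, so $a_n\to0$ ([F],
XVII.5), and also $n/b_n\to0$. By $a)$, we have $Z_n^\ep\le-\ep/2$ for large $n$,
and the claim follows. If $\alpha\ge1$, then, by $b)$ and the convexity of
$\Lambda$, for large $n$
$$
\log\E\,e^{uZ_n^\ep}=\Lambda_n((1-\ep)u)\le
\Big(1-\frac\ep2\Big)\,(r')^{\alpha-1}\Lambda(u),\qquad u\ge4.
$$
Choose $s<r'$ with $s^{\alpha-1}>(1-\frac\ep2)(r')^{\alpha-1}$. Since
$\Lambda(su)/s\sim s^{\alpha-1}\Lambda(u)$ as $u\to\infty$, the last bound does
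not exceed $\Lambda(su)/s$ for large $u$. The proof of Lemma \ref{light} used
only the bound \eqref{block} for the summands, so it applies to $Z_n^\ep$ and
gives the claim.

By Proposition \ref{suf}, the left tail is negligible for $Z_n^\ep$ with respect
to $\psi_\ep$, and $\psi_\ep\le e^{d(\ep)}\psi$. Between the two tails, $\psi$ is
bounded away from zero, and the densities of $Z_n^\ep$ converge uniformly to
$\psi_\ep$. Therefore
$$
\limsup_{n\to\infty}D_r(Z_n^\ep||Z)\le d(\ep).
$$
It remains to take $Z_n'=Z_n^{\ep_n}$ with $\ep_n\to0$ slowly enough. \qed

\section{{\bf Proof of Theorem 1.4}}

The condition $({\rm H}_r)$ is necessary by Proposition \ref{nec}, and together
with (G) it makes the left tail negligible. So only the right tail has to be
studied. Under \eqref{std}, for $u=b_nt$ and $s>0$,
\begin{equation}\label{self}
\Lambda_n(u)-\frac1s\,\Lambda(su)=n\Big(K(t)-\frac1s\,\Lambda(st)\Big).
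\end{equation}
In both directions of the proof we have $K(t)\le\Lambda(r't)/r'$ for all $t>0$,
either by hypothesis or by \eqref{hold} and \eqref{self}. For $\alpha<1$, this
implies $X\le0$. It also bounds the positive exponential moments of $Z_n$, so
that $\Lambda_n\to\Lambda$ and $\Lambda_n''\to\Lambda''$ locally uniformly on
$(0,\infty)$. Taking $n=\lceil t^{-\alpha}\rceil$ and $u=b_nt$, we get
\begin{equation}\label{zero}
K(t)-\Lambda(t)=o(t^\alpha),\qquad K''(t)/\Lambda''(t)\to1\qquad(t\to0).
\end{equation}
Below, $f_n$ denotes the density of $S_n$.

\medskip
{\bf Case 1}: $r<\infty$. Put
$$
\rho(t)=\exp\{K(t)-\Lambda(r't)/r'\},\qquad e_u(x)=\exp\{ux-\Lambda(r'u)/r'\}.
$$
The functions $e_u$ have unit norm in $L^{r'}(\psi\,dx)$, and
$\int e_u\psi\,dx=e^{-\kappa(r')u^\alpha}$. Hence they converge weakly to zero as
$u\to\infty$. By \eqref{self},
\begin{equation}\label{dual}
\rho(t)^n=\int\frac{p_n}\psi\,e_{b_nt}\,\psi\,dx.
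\end{equation}
If $D_r(Z_n||Z)\to0$, then $p_n/\psi\to1$ in $L^r(\psi\,dx)$, by uniform
convexity. So $\rho(t)^n\to0$ for each $t>0$, which is the condition $a)$.

Conversely, assume $a)$, and let $D_r(Z_{n_0}||Z)<\infty$. By \eqref{dual} with
$n=n_0$, $\rho(t)\to0$ as $t\to\infty$. Being continuous, $\rho$ is bounded away
from $1$ on every half-axis $[t_0,\infty)$, $t_0>0$. Fix $1<s<r'$. By
\eqref{zero}, there is $t_0>0$ such that $K(t)\le\Lambda(st)/s$ for $t\le t_0$.
In view of \eqref{self}, Lemma \ref{light} covers the points $x=\Lambda'(v)$ with
$1\le v\le t_0b_n$.

For the remaining points, introduce
$$
w_z(x)=\int_z^\infty u^{(\alpha-2)r/2}\,e^{(r-1)(ux-\Lambda(u))}\,du,\qquad z>0.
$$
If $x=\Lambda'(v)$ and $u=v(1+y)$, then
$ux-\Lambda(u)=v^\alpha(c_\alpha-\phi(y))$, where the function
$\phi(y)=\Lambda(1+y)-\Lambda(1)-\Lambda'(1)y$ is convex, with $\phi''(0)>0$. By
Laplace's method, as $v\to\infty$, both $w_v(x)$ and $w_z(x)$ with fixed $z$ are
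of order $v^{(\alpha-2)(r-1)/2}e^{(r-1)c_\alpha v^\alpha}$. By \eqref{saddle}, this
is the order of $\psi(x)^{1-r}$. Since $w_z$ is increasing in $x$ and $\psi$ is
bounded, we obtain
\begin{equation}\label{lap}
w_z\le C_z\,\psi^{1-r}\ \ \text{on}\ \{\psi>0\},\qquad
\psi(x)^{1-r}\le C\,w_z(x)\ \ \text{for}\ x=\Lambda'(v),\ v\ge z\ge1.
\end{equation}
The substitutions $u=b_nt$ and $y=b_n(x+a_n)$ give
\begin{gather*}
\int p_n^r\,w_{t_0b_n}\,dx=n^{r/2}\int_{t_0}^\infty t^{(\alpha-2)r/2}M_n(t)\,dt,\\
M_n(t)=\int f_n(y)^r\,e^{(r-1)(ty-n\Lambda(t))}\,dy.
\end{gather*}
For $n=n_0$, these integrals are finite by the first bound in \eqref{lap}.
Young's inequality, applied to $e^{ty/r'}f_n(y)$, yields
$M_n(t)\le M_{n_0}(t)\,\rho(t/r')^{r(n-n_0)}$. Hence, by the second bound in
\eqref{lap},
$$
\int_{x>\Lambda'(t_0b_n)}p_n^r\,\psi^{1-r}\,dx\le Cn^{r/2}e^{-cn}\to0.
$$
Thus the right tail is negligible.

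\medskip
{\bf Case 2}: $r=\infty$. Put $A=\Lambda-K\ge0$. Let $g_n$ be the density of the
sum of $n$ independent copies of $Z$, and consider the probability densities
$$
f_{n,t}(y)=e^{ty-nK(t)}f_n(y),\qquad g_{n,t}(y)=e^{ty-n\Lambda(t)}g_n(y),
$$
whose variances are $nK''(t)$ and $n\Lambda''(t)$. For $y=b_n(x+a_n)$,
\begin{equation}\label{ratio}
\frac{p_n(x)}{\psi(x)}=\frac{f_n(y)}{g_n(y)}=
e^{-nA(t)}\,\frac{f_{n,t}(y)}{g_{n,t}(y)}.
\end{equation}
We shall use Lemma 6.1 of [B-G]: if i.i.d. variables with mean zero and variance
one have a density bounded by $M$ and third absolute moment $\beta_3$, then the
density of the normalized sum of $k$ of them differs from the standard normal
density by at most $CM^2\beta_3/\sqrt k$.

Up to an affine map, $g_{n,t}$ is the convolution power of order $nt^\alpha$ of
the infinitely divisible density $g_{1,1}$. Each $g_{1,t}$ is bounded and has all
moments. Consequently, after standardization, the densities $g_{n,t}$ and their
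fourth moments are uniformly bounded for $n\ge1$ and $t\ge t_0>0$.

Suppose that $D_\infty(Z_n||Z)\to0$ and $A(t_k)\to0$. By \eqref{zero}, we may
assume that $t_k\ge t_0>0$. Given $0<\ep<1$, fix $n$ with
$D_\infty(Z_n||Z)<\log(1+\ep)$. By \eqref{ratio},
$f_{n,t_k}\le(1+\ep)\,g_{n,t_k}$ for large $k$. Then
$|f_{n,t_k}-g_{n,t_k}|\le g_{n,t_k}$, and the left-hand side has integral at most
$2\ep$. By the Cauchy--Schwarz inequality and the bound on the fourth moments, the
ratio $K''(t_k)/\Lambda''(t_k)$ of the two variances is $1+O(\sqrt\ep)$. This
proves $b)$.

Conversely, assume $b)$, and let $D_\infty(Z_{n_0}||Z)<\infty$, so that
\begin{equation}\label{dom}
f_{n_0,t}\le Ce^{n_0A(t)}\,g_{n_0,t}.
\end{equation}
We need to show that $\limsup p_n(x)/\psi(x)\le1$ along any sequence of pairs
$(n,t)$ with $n\to\infty$ and $v=b_nt\to\infty$, where $x=\Lambda'(v)$. Here
$y=n\Lambda'(t)$, and \eqref{saddle} means that
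$g_{n,t}(y)\sim(2\pi n\Lambda''(t))^{-1/2}$. So, by \eqref{ratio},
\begin{equation}\label{last}
\frac{p_n(x)}{\psi(x)}\le(1+o(1))\,e^{-nA(t)}\sqrt{2\pi n\Lambda''(t)}\ \sup f_{n,t}.
\end{equation}
Passing to a subsequence, we may assume that either $A(t)\ge c>0$ or
$A(t)\to0$.

In the first case, $t$ is bounded away from zero by \eqref{zero}. Since
$\sup f_{n,t}\le\sup f_{n_0,t}$, the bound \eqref{dom} shows that the right-hand
side of \eqref{last} is at most $C\sqrt n\,e^{-c(n-n_0)}\to0$.

In the second case, $K''(t)\sim\Lambda''(t)$ by $b)$. We claim that, along a
further subsequence, there is $m=o(n)$ such that the standardized densities
$f_{m,t}$ and their third absolute moments are bounded. If $t$ stays away from
zero, take $m=n_0$ and use \eqref{dom}. If $t\to0$, take
$m=\lceil t^{-\alpha}\rceil$, so that $n/m\sim v^\alpha\to\infty$. Then $f_{m,t}$
is an affine image of the density $e^{ux-\Lambda_m(u)}p_m(x)$, where
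$u=b_mt\to1$. We have $p_m\le C$, and \eqref{cher} gives $p_m(x)\le Ce^{-2x}$.
So this density is at most $Ce^{-|x|/2}$, and its variance tends to
$\Lambda''(1)>0$. The claim follows.

Apply the quoted lemma to $k=\lfloor n/m\rfloor$ summands with density $f_{m,t}$.
Since further summands do not increase the maximum of a density, we get
$$
\sup f_{n,t}\le(1+o(1))\,\big(2\pi nK''(t)\big)^{-1/2}.
$$
As $A\ge0$, the right-hand side of \eqref{last} is at most $1+o(1)$. Theorem
\ref{T4} is proved. \qed

\end{document}
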